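\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\suc}{{\rm suc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Capacity of Adaptive Group Testing\\ from a Fixed Cycle of Pool Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Baldassini, Johnson and Aldridge
that noiseless adaptive group testing has capacity $1$ whenever $K=o(N)$.
The usual proofs build an algorithm around a binary search subroutine. We
instead take pools from the front of a queue, with sizes running through a
fixed cycle, and ignore every positive result except at the last test of a
cycle. The analysis rests on one observation: each size before the last is
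the sum of those that follow it.
\end{abstract}

\section{Introduction and notation}

In the group testing problem of Dorfman \cite{dorfman}, a population of $N$
items contains $K \geq 1$ defectives, which we wish to identify. A test is
applied to a pool of items, and is positive exactly when the pool contains a
defective. We work in the adaptive setting, where each pool may be chosen in
the light of earlier results. The number $K$ is known, and the defective set
is uniformly distributed over its $\binom{N}{K}$ possible values. An
algorithm succeeds if it outputs this set, and we write $\pr(\suc)$ for the
probability that it does so.

Logarithms are to base $2$, and throughout we put
$$ B = \log \binom{N}{K}, \qquad L = \log \frac{N}{K}. $$
An algorithm allowed $T$ tests has rate $B/T$. Baldassini, Johnson and
Aldridge \cite{bja} defined the capacity in terms of this rate.

\begin{definition} \label{def:capacity}
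Let $K=K(N)$ be given. The capacity is $C$ if, for every $\epsilon>0$, the
following hold as $N \to \infty$:
\begin{enumerate}
\item $\pr(\suc) \to 0$ for every sequence of algorithms with
  $\liminf B/T \geq C+\epsilon$;
\item $\pr(\suc) \to 1$ for some sequence of algorithms with
  $\liminf B/T \geq C-\epsilon$.
\end{enumerate}
\end{definition}

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[\cite{bja}] \label{thm:main}
If $K=o(N)$, then noiseless adaptive group testing has capacity $C=1$.
\end{theorem}

The first part of Definition \ref{def:capacity} follows from the pigeonhole
principle. The work lies in the second part, which needs an algorithm, and
this is the part we simplify. Our algorithm has no subroutine, its pool
sizes are fixed in advance, and it never makes an error. The proof covers
every regime $K=o(N)$, including bounded $K$, and uses no result from the
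group testing literature.

The paper \cite{bja} also treats the erasure model, in which each result is
lost with probability $p$, independently of everything else. For
completeness we deduce this case too.

\begin{theorem}[\cite{bja}] \label{thm:erasure}
If $K=o(N)$ and $0 \leq p<1$, then adaptive group testing in the erasure
model has capacity $C=1-p$.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:existing} proves two
standard bounds and reviews the known algorithms. Section \ref{sec:new}
describes the new algorithm and proves Theorems \ref{thm:main} and
\ref{thm:erasure}. Section \ref{sec:tighter}, which is not needed for these
theorems, shows how to improve the second-order term in the number of tests.

\section{Existing bounds and algorithms} \label{sec:existing}

We need two standard facts. The first is the binomial estimate
$\binom{N}{K} = \prod_{i=0}^{K-1} \frac{N-i}{K-i} \geq (N/K)^K$, that is,
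\begin{equation} \label{eq:binom}
  B \geq KL .
\end{equation}
The second is the counting bound \cite[Theorem III.1]{bja}, for which we
give the usual short argument.

\begin{lemma} \label{lem:count}
Any algorithm using at most $T$ tests has $\pr(\suc) \leq 2^{T-B}$.
\end{lemma}

\begin{IEEEproof}
Condition on any random choices made by the algorithm. Its output is then a
function of at most $T$ binary results, so it can be correct for at most
$2^T$ of the $2^B$ equally likely defective sets.
\end{IEEEproof}

In the other direction, \cite{bja} quotes the guarantee of $B+K$ tests for
Hwang's generalized binary splitting algorithm \cite{hwang}. That algorithm
recomputes its pool size as it proceeds, and its analysis is not reproduced
in \cite{bja}.

Two shorter routes are now known, and they are the simplest of which we are
aware. Both rely on binary search \cite{sobel}, which locates one defective
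in a set already known to contain one.

The first route appears in the survey of Aldridge, Johnson and Scarlett
\cite[Section 1.5]{survey}; see also \cite[Theorem 1]{bshouty}. One divides
the population into $K$ nearly equal blocks. Each block is tested, and while
it remains positive one runs a binary search, removes the defective found,
and tests the block again. Summing over the blocks gives $KL+O(K)$ tests.

The second route is Aldridge's Algorithm 5 in \cite{aldridge}, which is the
closest to ours. One tests the first $m$ unclassified items, discards them
if the result is negative, and otherwise runs a binary search on them. A
separate rule applies when fewer than $m$ items remain. The analysis is
written for $K$ proportional to $N$, but carries over to $K=o(N)$ if this
last rule is replaced by padding with non-defective items.

These arguments are short, but each has two levels. An inner search is
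proved correct by induction, using the invariant that the current set
contains a defective. An outer procedure makes screening tests to establish
that invariant, and branches on their results. Below, a single loop replaces
both levels. There is no current set to remember, no screening test and no
partition of the population, and Lemma \ref{lem:last} takes the place of the
induction.

We have not seen our algorithm or this analysis elsewhere, but the
ingredients have precedents. The queue, and the division of steps into those
that find a defective and those that clear many items, are as in
\cite{hwang,aldridge}. All but the last pool in each of our rounds are those
which binary search would use if it were run without its screening test. Teo
and Scarlett \cite{teo}, working with noise, allow a search to meet no
defective by appending a dummy one, and they confirm defectives by
individual tests. The sizes $2^{a-1},\ldots,2,1,1$ occur in the diagonal
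splitting algorithm of Yao, Nikolopoulos and Fragouli \cite{yao}, where the
pools are disjoint and each positive pool is treated recursively. Finally,
procedures that work along a queue are known to be related to run-length
codes \cite{golomb,zaman}.

\section{New algorithm and proof of the capacity} \label{sec:new}

Fix an integer $a \geq 1$, and place the items in a queue. A \emph{round}
consists of $a+1$ tests, whose sizes are, in order,
\begin{equation} \label{eq:sizes}
  2^{a-1},\ 2^{a-2},\ \ldots,\ 2,\ 1,\ 1 .
\end{equation}
These sizes add up to $2^a$, and each one before the last is the sum of
those that follow it.

\smallskip
\noindent\textbf{Algorithm.} For a test of size $s$, pool the first $s$
items in the queue (or all of them, if fewer remain).
\begin{itemize}
\item If the result is negative, discard the pooled items.
\item If it is positive, do nothing, unless this is the last test of the
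  round. In that case, report the single item tested and remove it.
\end{itemize}
Repeat rounds until $K$ items have been reported.
\smallskip

For example, let $a=3$ and suppose that the first defective is item $6$. The
first round tests $\{1,2,3,4\}$, $\{5,6\}$, $\{5\}$ and $\{6\}$, and reports
item $6$.

Every discarded item is non-defective, and every reported item is defective.
In particular the queue contains a defective until the algorithm stops, so a
negative test of size $s$ always discards exactly $s$ items.

\begin{lemma} \label{lem:last}
If the last test of a round is negative, then so is every test of that
round.
\end{lemma}

\begin{IEEEproof}
If not, take the latest positive test in the round, and let $s$ be its size.
It leaves a defective among the first $s$ items in the queue. The remaining
tests are negative and their sizes add up to $s$, so they discard this
defective, which is impossible.
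\end{IEEEproof}

\begin{theorem} \label{thm:cycle}
The algorithm always finds the defective set, using at most
$(a+1)(K+N/2^a)$ tests.
\end{theorem}

\begin{IEEEproof}
A round that ends with a positive test reports a defective, so there are at
most $K$ such rounds. By Lemma \ref{lem:last}, any other round discards
$2^a$ items, so there are at most $N/2^a$ of those.
\end{IEEEproof}

The capacity theorem follows on choosing $a$ slightly larger than $L$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Since $K=o(N)$ we have $L \to \infty$, and so $B \to \infty$ by
\eqref{eq:binom}.

If $\liminf B/T \geq 1+\epsilon$, then $T \leq B/(1+\epsilon/2)$ for large
$N$. Hence $T-B \to -\infty$, and $\pr(\suc) \to 0$ by Lemma
\ref{lem:count}.

For the other direction, let $N$ be large enough that $L \geq 1$, and take
$a=\lceil L+\log L \rceil$. Then $N/2^a \leq K/L$, so by Theorem
\ref{thm:cycle} the algorithm is certain to succeed within
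\begin{equation} \label{eq:budget}
  T_0 = \left\lfloor K (L+\log L+2)\left(1+\frac{1}{L}\right) \right\rfloor
\end{equation}
tests. As $T_0=(1+o(1))KL$, the bound \eqref{eq:binom} gives
$\liminf B/T_0 \geq 1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:erasure}]
Write $q=1-p$. Suppose first that $\liminf B/T \geq q+\epsilon$. By adding
tests whose results are ignored, we may assume for large $N$ that exactly
$T=\lfloor B/(q+\epsilon/2) \rfloor$ tests are made, so that $T\to\infty$.
Let $U$ be the number that are not erased. Given the pattern of erasures,
the argument of Lemma \ref{lem:count} bounds the success probability by
$2^{U-B}$. By the weak law of large numbers, with probability tending to $1$
we have
$$ U \leq (q+\epsilon/4)T \leq cB, \qquad
   c=\frac{q+\epsilon/4}{q+\epsilon/2}<1 . $$
Therefore $\pr(\suc) \leq o(1)+2^{-(1-c)B} \to 0$.

For the other direction we may assume $\epsilon<q$. As in \cite{bja}, run
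the noiseless algorithm and repeat each test until it is not erased. Allow
$T=\lceil T_0/(q-\epsilon) \rceil$ tests in all, with $T_0$ as in
\eqref{eq:budget}. With probability tending to $1$, at least $T_0$ of these
$T$ tests escape erasure, and then the algorithm succeeds. Moreover
$\liminf B/T \geq q-\epsilon$.
\end{IEEEproof}

\section{A tighter bound on the number of tests} \label{sec:tighter}

The simplification has a price: the bound \eqref{eq:budget} is
$KL+O(K\log L)$, whereas the algorithms of Section \ref{sec:existing} use
$KL+O(K)$ tests. This has no effect on the capacity. If the smaller term is
wanted, it can be recovered from Lemma \ref{lem:last} by adding one rule:
end a round at once if its first test is negative. The pool sizes then
depend on the results, and the procedure is essentially that of
\cite{aldridge} with one extra test per defective.

\begin{theorem} \label{thm:tighter}
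With this rule and $a=\lfloor L \rfloor+1$, the algorithm finds the
defective set in at most $KL+3K$ tests, for all $1 \leq K \leq N$.
\end{theorem}

\begin{IEEEproof}
Write $f=L-\lfloor L \rfloor$. A full round starts with a positive test, so
by Lemma \ref{lem:last} it reports a defective. There are therefore at most
$K$ full rounds, each of $L-f+2$ tests. A shortened round uses one test and
discards $2^{L-f}$ items, so there are at most $N/2^{L-f}=2^fK$ shortened
rounds. The total is at most $K(L-f+2+2^f)$, and $2^f \leq 1+f$ on $[0,1]$
by convexity.
\end{IEEEproof}

This equals the bound in \cite[Theorem 1]{bshouty}, and is slightly weaker
than Hwang's bound of $B+K$.

\section{Conclusion}

We have proved that adaptive group testing has capacity $1$ for $K=o(N)$,
and capacity $1-p$ under erasures, using one fixed cycle of pool sizes. The
argument also shows that little adaptivity is needed to reach the noiseless
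capacity. The size of each test can be announced in advance, and the only
inferences required are that a negative pool contains no defective and that
an item which tests positive on its own is defective.

\end{document}
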